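\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bC}{\mathbb C}
\newcommand{\vv}{\,|\,}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[A direct calculation of equivariant rho-invariants]{A direct calculation of equivariant rho-invariants of lens spaces and Brieskorn spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

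\begin{abstract}
Anvari expressed the equivariant rho-invariants of certain involutions on lens spaces and on the Brieskorn spheres $\Sigma(2,p,q)$ as trigonometric sums. We derive these formulas directly from the spectrum, using a $3\times3$ matrix and the Riemann--Roch formula on a sphere with cone points. The proof involves no cobordism and no index theorem for manifolds with boundary.
\end{abstract}
\maketitle

\section{Introduction}

Fix a flat Hermitian bundle $V$ over a closed oriented Riemannian $3$-manifold $Y$. The odd signature operator $B$ acts on $V$-valued forms of degree $2j$ as $(-1)^j(*d-d*)$. By a \emph{lift} of an orientation preserving isometry $g$ we mean a unitary automorphism $\nu$ of $V$ which covers $g$ and preserves the connection. The equivariant $\eta$-invariant $\eta_V(\nu,Y)$ of \cite{APS2,Don} is obtained by continuing
\[
\eta_V(\nu,Y)(s)=\sum_{\lambda\ne0}\sign\lambda\cdot|\lambda|^{-s}\,\Tr(\nu^*\vv\ker(B-\lambda))
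\]
to $s=0$. For the trivial line bundle with its trivial lift we write $\eta(g,Y)$. If $V$ is the flat bundle $E_\alpha$ of a representation $\alpha$, subtracting the $\eta$-invariant of the trivial bundle with the same lift gives the equivariant $\rho$-invariant $\rho_\alpha(\nu,Y)$. Anvari \cite{Anv} computed this invariant in two situations, and the purpose of this paper is to give a simpler proof of his results.

The first concerns the lens space $L(p,q)$, the quotient of the round $S^3\subset\bC^2$ by $\gamma=\diag(e^{2\pi i/p},e^{2\pi iq/p})$. The maps $\widetilde\tau=\diag(-1,1)$ and $\widetilde\tau=\diag(1,-1)$ induce involutions $\tau$ on it. For a character $\alpha$ of $\langle\gamma\rangle$, the map $\widetilde\tau\times1$ of $S^3\times\bC$ induces the canonical lift to $E_\alpha$, which is also denoted by $\tau$. Thus $\rho_\alpha(\tau,L(p,q))=\eta_{E_\alpha}(\tau,L(p,q))-\eta(\tau,L(p,q))$.

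\begin{thma}[Anvari]
Let $\alpha(\gamma)=e^{2\pi i\ell/p}$. For $\tau[z_1,z_2]=[-z_1,z_2]$ we have
\[
\rho_\alpha(\tau,L(p,q))=-\frac2p\sum_{k=1}^{p-1}\tan\Big(\frac{\pi k}p\Big)\cot\Big(\frac{\pi kq}p\Big)\sin^2\Big(\frac{\pi k\ell}p\Big),
\]
and for $\tau[z_1,z_2]=[z_1,-z_2]$ we have
\[
\rho_\alpha(\tau,L(p,q))=-\frac2p\sum_{k=1}^{p-1}\cot\Big(\frac{\pi k}p\Big)\tan\Big(\frac{\pi kq}p\Big)\sin^2\Big(\frac{\pi k\ell}p\Big).
\]
When $p$ is even, the singular term $k=p/2$ is omitted.
\end{thma}

The second and main result is the one that determines Floer gradings for torus knots, through a formula of Poudel and Saveliev \cite{PoS}. Let $p$ and $q$ be coprime odd positive integers, and let
\[
\Sigma=\Sigma(2,p,q)=\{z_1^2+z_2^p+z_3^q=0\}\cap S^5
\]
be oriented as the link of a singularity. Let $\tau$ change the sign of $z_1$. Put $(a_1,a_2,a_3)=(2,p,q)$ and choose Seifert invariants with
\begin{equation}\label{E:b}
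pqb_1+2qb_2+2pb_3=1,\qquad b_2,\ b_3\ \text{even}.
\end{equation}
The group $\pi_1\Sigma$ has the usual generators $x_1,x_2,x_3,h$. Here $h$ is the regular fiber, which is central, and $x_j^{a_j}h^{b_j}$ is the meridian of the $j$-th singular fiber. An irreducible representation $\alpha:\pi_1\Sigma\to SU(2)$ has rotation numbers $(\ell_1,\ell_2,\ell_3)$ with $\ell_1=1$, meaning that $\alpha(x_j)$ has eigenvalues $e^{\pm\pi i\ell_j/a_j}$; see \cite{FS90}. A lift of $\tau$ to $E_\alpha$ induces a lift $\nu$ to the complexified adjoint bundle $E_{\Ad\alpha}$. As in \cite[Section 5]{Anv}, the corresponding lift to the trivial bundle is the constant matrix $\diag(1,-1,-1)$, so that
\begin{equation}\label{E:rho}
\rho_{\Ad\alpha}(\nu,\Sigma)=\eta_{E_{\Ad\alpha}}(\nu,\Sigma)-(1-1-1)\,\eta(\tau,\Sigma).
\end{equation}

\begin{thmb}[Anvari]
For an irreducible $\alpha$ with rotation numbers $(1,\ell_2,\ell_3)$, and for any $\tau$-invariant metric,
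\begin{align*}
\rho_{\Ad\alpha}(\nu,\Sigma)=1-\frac2{pq}&-\frac4p\sum_{k=1}^{p-1}\cot\Big(\frac{\pi k}p\Big)\tan\Big(\frac{\pi b_2k}p\Big)\cos^2\Big(\frac{\pi k\ell_2}p\Big)\\
&-\frac4q\sum_{k=1}^{q-1}\cot\Big(\frac{\pi k}q\Big)\tan\Big(\frac{\pi b_3k}q\Big)\cos^2\Big(\frac{\pi k\ell_3}q\Big).
\end{align*}
\end{thmb}

The proof in \cite{Anv} uses a flat cobordism from $\Sigma$ to three lens spaces. It determines the fixed surfaces and the lift over each boundary component, and applies Donnelly's index theorem \cite{Don} twice. It then needs two equivariant signatures, an Euler form integral, Theorem A, and a vanishing theorem for $\mathbb RP^3$.

We need none of these steps. The right hand side of \eqref{E:rho} is the $\eta$-invariant of the single bundle $\End E_\alpha$, on which the lift has \emph{trace zero} over the fixed circle. For a suitable metric, the eigenvalues of $*d$ come in pairs $1\pm\sqrt{1+\mu}$, apart from some integers counted by Riemann--Roch. Because the trace is zero, the pairs with $\mu>0$ contribute nothing, and what is left is essentially a geometric series. Theorem B is obtained in this way without reference to Theorem A. The same argument on $S^3$ gives Theorem A.

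The closest earlier work is that of Biquard, Herzlich and Rumin \cite{BHR}, who split the untwisted spectrum of a CR Seifert manifold in this manner and count the holomorphic part by Riemann--Roch. Proposition \ref{P:spec} is a twisted and equivariant form of their splitting, for which we give a short direct proof. Nicolaescu \cite{Nic} used a similar method for Dirac operators, and Rumin \cite{Rum} for the twisted contact signature operator. The relation $\mu=\lambda(\lambda-2)$ also appears in \cite[Proposition 1]{PS}. What we add is the passage to $\End E_\alpha$, which removes the local terms such calculations otherwise have to evaluate.

\section{Preliminaries}

\subsection{Lifts with equal traces}
Let $\Delta$ be the Hodge Laplacian, with its complex powers set to zero on harmonic forms. A differential operator $P$ on ordinary forms acts on $V$-valued forms through local flat frames. Put $Z_V(s)=\Tr(\nu^*P\Delta^{-s/2})$ for large $\Re s$.

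\begin{lemma}\label{L:local}
Let $\nu$ and $\nu'$ be lifts of $g$ to $V$ and $V'$ with equal traces over every fixed point of $g$; the case $V'=0$ is allowed. Then $Z_V-Z_{V'}$ extends to an entire function.
\end{lemma}

\begin{proof}
We use the locality of the heat kernel \cite[Chapter 2]{BGV}: as $t\to0$, the kernel of $Pe^{-t\Delta}$ is $O(t^\infty)$ away from the diagonal, and near the diagonal it equals the untwisted kernel tensored with parallel transport, up to $O(t^\infty)$. So only points near the fixed set matter in $\Tr(\nu^*Pe^{-t\Delta})$. In a flat frame over a small ball centered at a fixed point, $\nu$ is a constant matrix, and the integrand is the untwisted one multiplied by the trace of this matrix. Hence the heat traces for $V$ and $V'$ differ by $O(t^\infty)$, and the Mellin transform gives the claim.
\end{proof}

\begin{corollary}\label{C:metric}
Under the same hypothesis, $\eta_V(\nu,Y)-\eta_{V'}(\nu',Y)$ is the same for all $g$-invariant metrics.
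\end{corollary}

\begin{proof}
Along a segment of invariant metrics, $\dim\ker B$ is constant by Hodge theory. The derivative of $\eta_V(\nu,Y)(s)$ is therefore $-s\Tr(\nu^*\dot B\Delta^{-(s+1)/2})$. This is the usual variation formula \cite[Section 2]{APS3}, which is unaffected by the factor $\nu^*$ since $\nu^*$ commutes with each $B$. Apply Lemma \ref{L:local} with $P=\dot B$ and set $s=0$.
\end{proof}

\subsection{Two classical formulas}
Let $\mathcal E$ be a holomorphic orbifold bundle over a Riemann sphere with cone points. In a uniformizing coordinate $z$ at a point of order $a$, the components of a section satisfy $f(e^{2\pi i/a}z)=e^{2\pi iw/a}f(z)$ for certain integers $w$, the \emph{exponents} of $\mathcal E$ at that point. The Riemann--Roch formula reads
\begin{equation}\label{E:RR}
\ind\dbar=\rk\mathcal E+\deg\mathcal E-\sum\{w/a\},
\end{equation}
where braces denote the fractional part and the sum is over all exponents at all cone points \cite{Kaw}. For line bundles it reduces at once to the formula on the underlying smooth sphere \cite[Section 1]{NS}, and any $\mathcal E$ is a smooth sum of line bundles. We will also use Eisenstein's finite Fourier series \cite[Chapter 2]{RG},
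\begin{equation}\label{E:saw}
\Big\{\frac{-w}a\Big\}-\Big\{\frac wa\Big\}=\frac1a\sum_{k=1}^{a-1}\cot\Big(\frac{\pi k}a\Big)\sin\Big(\frac{2\pi kw}a\Big).
\end{equation}

\section{The spectrum}\label{S:spec}

The operator $B$ acts on exact $2$-forms as $d*$, which the Hodge star turns into $*d$ on coexact $1$-forms. On the orthogonal complement $B$ exchanges degrees $0$ and $2$, so this part of the spectrum is equivariantly symmetric. We may thus compute $\eta$-invariants from the eigenspaces $W_\lambda$, $\lambda\ne0$, of $*d$ on $\Omega^1(Y;V)$.

Let $Y$ be either $S^3$ with the Hopf circle action, or $\Sigma$ with the circle acting on $z_j$ with weight $2pq/a_j$. Let $\xi$ generate the action, with period $2\pi$. Rescale the restriction of $\operatorname{Im}\sum\bar z_j\,dz_j$ to an invariant form $\kappa$ with $\kappa(\xi)=1$. Then $\iota_\xi d\kappa=0$, and $\ker\kappa$ is the complex tangent line of $Y$, on which $d\kappa$ is positive. Give $\ker\kappa$ the metric $\frac12d\kappa(\cdot,i\,\cdot)$ and make $\xi$ a unit normal to it. This metric is invariant, it is the round one on $S^3$, and
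\[
*d\kappa=2\kappa.
\]

Let $V$ be the complexification of a flat Euclidean bundle with trivial holonomy around the regular orbits. Let $\nu$ be a real lift of a diagonal unitary map $g$ preserving $Y$. The $V$-valued forms decompose by \emph{weight}: a form has weight $n\in\mathbb Z$ if the Lie derivative $\mathcal L_\xi$ multiplies it by $in$. A $1$-form splits as $\omega=f\kappa+\omega_++\omega_-$, where $\omega_+$ and $\omega_-$ vanish on $\xi$ and have types $(1,0)$ and $(0,1)$. For a section $f$ of weight $n$, write
\[
df=inf\kappa+\partial_nf+\dbar_nf.
\]
Such sections are the sections of an orbifold bundle $V_n$ over $Y/S^1$. The operator $\dbar_n$ is its Dolbeault operator, and $\partial_n$ is the complex conjugate of $\dbar_{-n}$. We write $\ind_\nu$ for the trace of $\nu^*$ on the kernel minus its trace on the cokernel, and set $\ind_\nu\partial_\lambda=\ind_\nu\dbar_\lambda=0$ for $\lambda\notin\mathbb Z$. Finally, let $U_\mu=\ker(\Delta-\mu)\subset\Omega^0(Y;V)$.

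\begin{proposition}\label{P:spec}
For every real $\lambda\ne0$,
\[
\Tr(\nu^*\vv W_\lambda)=\Tr(\nu^*\vv U_{\lambda(\lambda-2)})-\ind_\nu\partial_\lambda-\ind_\nu\dbar_{-\lambda}.
\]
\end{proposition}

\begin{proof}
Work in weight $n$, and put $D_+=i\partial_n$ and $D_-=-i\dbar_n$. The operator $\iota_\xi*$ kills $\kappa$ and multiplies $\omega_\pm$ by $\pm i$. Cartan's formula $\iota_\xi d\omega=in\omega-df$ therefore says that $(*d\omega)_\pm=D_\pm f\pm n\omega_\pm$. The $\kappa$-component of $*d(f\kappa)$ is $2f$, and $*d$ is formally self-adjoint. Hence, on triples $(f,\omega_+,\omega_-)$,
\[
*d=\begin{pmatrix}2&D_+^*&D_-^*\\ D_+&n&0\\ D_-&0&-n\end{pmatrix}.
\]
Since $df=(inf,-iD_+f,iD_-f)$, the identities $*d(df)=0$ and $\Delta f=d^*df$ give
\[
D_+^*D_+-D_-^*D_-=2n,\qquad D_+^*D_++D_-^*D_-=\Delta-n^2.
\]
So $D_\pm^*D_\pm$ acts on the weight $n$ part $U$ of $U_\mu$ as the scalar $\sigma_\pm=\frac12(\mu-n^2)\pm n$. The map
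\[
\Phi:U^3\to\Omega^1(Y;V),\qquad(f,f_+,f_-)\mapsto f\kappa+D_+f_++D_-f_-,
\]
commutes with $\nu^*$ and satisfies $*d\circ\Phi=\Phi\circ M$, where
\[
M=\begin{pmatrix}2&\sigma_+&\sigma_-\\1&n&0\\1&0&-n\end{pmatrix},\qquad\det(\lambda-M)=\lambda(\lambda^2-2\lambda-\mu).
\]
A nonzero $\lambda$ is an eigenvalue of the matrix $M$ exactly when $\mu=\lambda(\lambda-2)$, and it is then simple because $\mu\ge0$.

As $\mu$ varies, the kernels of the maps $\Phi$ add up to $\ker D_+\oplus\ker D_-$, on which $M$ acts as $n\oplus(-n)$. Their images are mutually orthogonal. The orthogonal complement of all the images in weight $n$ is $\ker D_+^*\oplus\ker D_-^*$, on which $*d$ acts as $n\oplus(-n)$. Take traces on the $\lambda$-eigenspaces and sum over $n$.
\end{proof}

For $n\ge1$ put $I(n)=\ind_\nu\dbar_n-\ind_\nu\partial_n$, and let $F(r)=\sum_{n\ge1}I(n)r^n$.

\begin{theorem}\label{T:eta}
Suppose that $\nu$ has trace zero over every fixed point of $g$. Suppose also that $I(n)$ grows at most polynomially and that $F$ extends holomorphically over $r=1$. Then
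\[
\eta_V(\nu,Y)=\Tr(\nu^*\vv H^0(Y;V))+2\Re F(1).
\]
\end{theorem}

\begin{proof}
The roots of $\lambda(\lambda-2)=\mu$ are $1\pm\sqrt{1+\mu}$. For $\mu=0$ the only nonzero root is $2$. For $\mu>0$ the roots are $\sqrt\mu\,e^{\phi}$ and $-\sqrt\mu\,e^{-\phi}$, where $\sinh\phi=\mu^{-1/2}$. Since $\partial_n$ is conjugate to $\dbar_{-n}$, Proposition \ref{P:spec} gives, for large $\Re s$,
\begin{multline*}
\eta_V(\nu,Y)(s)=2^{-s}\Tr(\nu^*\vv U_0)-2\sum_{\mu>0}\Tr(\nu^*\vv U_\mu)\,\mu^{-s/2}\sinh(s\phi)\\
+\sum_{n\ge1}\big(I(n)+\overline{I(n)}\,\big)\,n^{-s}.
\end{multline*}
Here $U_0=H^0(Y;V)$. Locally uniformly in $s$ we have
\[
\sinh(s\phi)=s\Big(\mu^{-1/2}+\frac{s^2-1}6\,\mu^{-3/2}+O(\mu^{-5/2})\Big).
\]
The sum over $\mu$ is thus $s\big(Z(s+1)+\frac{s^2-1}6Z(s+3)+R(s)\big)$, where $Z(s)$ is the trace of $\nu^*\Delta^{-s/2}$ on $\Omega^0(Y;V)$, and $R$ is holomorphic for $\Re s>-2$ by Weyl's law. By Lemma \ref{L:local} with $V'=0$, the function $Z$ is entire. So this sum vanishes at $s=0$. Finally, the formula
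\[
\sum_{n\ge1}I(n)\,n^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}F(e^{-t})\,dt
\]
shows that the left hand side continues to $s=0$ with value $F(1)$, and likewise for the conjugate coefficients.
\end{proof}

\section{Lens spaces}

We first recover the formula of \cite[Proposition 2.12]{APS2} for the sphere.

\begin{lemma}\label{L:sphere}
Let $g=\diag(u,v)$ with $u=e^{i\varphi}$ and $v=e^{i\psi}$. If $u=1$ or $v=1$, then $\eta(g,S^3)=0$. Otherwise $\eta(g,S^3)=-\cot(\varphi/2)\cot(\psi/2)$.
\end{lemma}

\begin{proof}
If $u=1$ or $v=1$, conjugating the corresponding coordinate is a reflection which commutes with $g$ and anticommutes with $*d$. The $\eta$-function then vanishes identically.

Otherwise $g$ has no fixed points. Take $V=\bC$, so that $V_n=\mathcal O(n)$ over $\bC P^1$. For $n\ge1$, the operator $\dbar_n$ is onto, and its kernel consists of the homogeneous polynomials of degree $n$. The operator $\partial_n$ is injective, and its cokernel consists of the holomorphic forms $Q\cdot(z_1dz_2-z_2dz_1)$ with $Q$ homogeneous of degree $n-2$. Counting monomials gives
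\[
F(r)=\frac{1+uvr^2}{(1-ur)(1-vr)}-1=\frac{(u+v)\,r}{(1-ur)(1-vr)}.
\]
The number $F(1)$ is real, so Theorem \ref{T:eta} yields
\[
\eta(g,S^3)=1+2F(1)=\frac{(1+u)(1+v)}{(1-u)(1-v)}=-\cot(\varphi/2)\cot(\psi/2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
We average over the covering group, as in \cite{APS2,Anv}. Forms with values in $E_\alpha$ are the forms on $S^3$ which $\gamma^*$ multiplies by $e^{\pm2\pi i\ell/p}$, with a sign depending only on conventions. Inserting the projection onto these forms into the trace gives
\[
\rho_\alpha(\tau,L(p,q))=\frac1p\sum_{k=1}^{p-1}\eta(\widetilde\tau\gamma^k,S^3)\,\big(e^{\mp2\pi ik\ell/p}-1\big).
\]
By Lemma \ref{L:sphere}, $\eta(\widetilde\tau\gamma^k,S^3)$ vanishes for $k=p/2$. For the other $k$ it equals $\tan(\pi k/p)\cot(\pi kq/p)$ for the first involution, and $\cot(\pi k/p)\tan(\pi kq/p)$ for the second. These numbers are unchanged under $k\mapsto p-k$, so the last factor may be replaced by its real part $-2\sin^2(\pi k\ell/p)$.
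\end{proof}

\begin{remark}
The canonical lift acts trivially over the fixed circle $\{z_1=0\}$ of the first involution. For even $p$ there is a second fixed circle $\{z_2=0\}$, over which it acts by $(-1)^\ell$. The other involution behaves in the same way. By Corollary \ref{C:metric}, Theorem A therefore holds for every invariant metric unless $p$ is even and $\ell$ is odd. In that case the round metric, which is also the one used in \cite{Anv}, is part of the statement. Indeed, Donnelly's formula on $L(p,q)\times[0,1]$ shows that $\rho_\alpha$ then varies with the normal holonomy of the second circle.
\end{remark}

\section{Brieskorn homology spheres}

Let $V=\End E_\alpha=E_{\Ad\alpha}\oplus\bC$, with the lift $\nu$ induced from $E_\alpha$. This lift is trivial on the summand $\bC$, so \eqref{E:rho} becomes
\[
\rho_{\Ad\alpha}(\nu,\Sigma)=\eta_V(\nu,\Sigma).
\]
Irreducibility of $\alpha$ gives $H^0(\Sigma;V)=\bC$ and $\alpha(h)=\pm1$. In particular, $V$ has trivial holonomy around the regular orbits, and Section \ref{S:spec} applies.

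Denote by $c_j$ the singular fiber $\{z_j=0\}$. In the infinite cyclic fundamental group of its tubular neighborhood we have $h=c_j^{a_j}$ and $x_j^{a_j}h^{b_j}=1$, hence $x_j=c_j^{-b_j}$.

\begin{lemma}\label{L:lift}
The map $\nu^*$ acts on forms of weight $n$ as $(-1)^n$, and $\nu$ has trace zero over the fixed set of $\tau$.
\end{lemma}

\begin{proof}
Since $pq$ is odd, $\tau$ is the action of $-1\in S^1$. Parallel transport along the orbits for time $\pi$ lifts it to $E_\alpha$. By Schur's lemma any other lift differs from this one by a scalar, and so induces the same map on $V$. Thus $\nu^*=\exp(\pi\mathcal L_\xi)$.

The fixed set is $c_1$, and over it $\nu$ is conjugation by the holonomy of $E_\alpha$ around $c_1$. From $\ell_1=1$ we get $\alpha(h)^{-b_1}=\alpha(x_1)^2=-1$, so $\alpha(c_1)^2=\alpha(h)=-1$. Hence $\alpha(c_1)$ has eigenvalues $\pm i$, and $\nu$ has eigenvalues $1,1,-1,-1$.
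\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{L:lift} and Corollary \ref{C:metric}, we may use the metric of Section \ref{S:spec}. Lemma \ref{L:lift} also gives
\[
I(n)=(-1)^n(\ind\dbar_n-\ind\dbar_{-n}).
\]
To apply \eqref{E:RR} we need the degree and the exponents of $V_n$.

The holomorphic function $z_1$ has weight $pq$, and its only zero on $\Sigma/S^1$ is a simple one at the cone point of order $2$. Functions of weight $pq$ are thus sections of a line bundle of degree $1/2$, and those of weight $n$ are sections of one of degree $n/(2pq)$. As $V$ is flat of rank four, $\deg V_n=2n/(pq)$.

Let $\zeta=e^{2\pi i/a_j}$. By \eqref{E:b}, the element $\zeta^{b_j}\in S^1$ multiplies $z_j$ by $\zeta$ and fixes the other coordinates. It therefore rotates an invariant disk transverse to $c_j$ by $\zeta$. In a flat frame over this disk, a section of weight $n$ satisfies $f(\zeta z)=\zeta^{nb_j}Tf(z)$, where $T$ is the holonomy of $V$ around $c_j^{b_j}=x_j^{-1}$. The eigenvalues of $T$ are $1,1,\zeta^{\ell_j},\zeta^{-\ell_j}$, so the exponents of $V_n$ are
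\[
nb_j,\quad nb_j,\quad nb_j+\ell_j,\quad nb_j-\ell_j.
\]
Those of $V_{-n}$ are their negatives. Summing $\sin(2\pi kw/a_j)$ over the four exponents $w$ gives $4\cos^2(\pi k\ell_j/a_j)\sin(2\pi knb_j/a_j)$. The expression \eqref{E:saw} vanishes for $a=2$, so \eqref{E:RR} and \eqref{E:saw} yield
\[
(-1)^nI(n)=\frac{4n}{pq}+\sum_{j=2}^3\frac4{a_j}\sum_{k=1}^{a_j-1}\cot\Big(\frac{\pi k}{a_j}\Big)\cos^2\Big(\frac{\pi k\ell_j}{a_j}\Big)\sin\Big(\frac{2\pi knb_j}{a_j}\Big).
\]
Consequently $F(r)$ is a linear combination of the functions
\[
\sum_{n\ge1}n(-r)^n=\frac{-r}{(1+r)^2},\qquad\sum_{n\ge1}(-r)^n\sin n\varphi=\frac{-r\sin\varphi}{1+2r\cos\varphi+r^2},
\]
with $\varphi=2\pi kb_j/a_j$. Since $p$ and $q$ are odd, $\cos\varphi\ne-1$. These functions are then regular at $r=1$, with values $-\frac14$ and $-\frac12\tan(\varphi/2)$. Theorem \ref{T:eta} now gives
\begin{align*}
\rho_{\Ad\alpha}(\nu,\Sigma)&=1+2F(1)\\
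&=1-\frac2{pq}-\sum_{j=2}^3\frac4{a_j}\sum_{k=1}^{a_j-1}\cot\Big(\frac{\pi k}{a_j}\Big)\tan\Big(\frac{\pi b_jk}{a_j}\Big)\cos^2\Big(\frac{\pi k\ell_j}{a_j}\Big).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{APS76}

\bibitem[Anv16]{Anv} N. Anvari, \emph{Equivariant rho-invariants and instanton homology of torus knots}, arXiv:1609.05025.

\bibitem[APS75]{APS2} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. II}, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975), 405--432.

\bibitem[APS76]{APS3} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. III}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

\bibitem[BGV92]{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[BHR07]{BHR} O. Biquard, M. Herzlich and M. Rumin, \emph{Diabatic limit, eta invariants and Cauchy--Riemann manifolds of dimension $3$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 589--631.

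\bibitem[Don78]{Don} H. Donnelly, \emph{Eta invariants for $G$-spaces}, Indiana Univ. Math. J. \textbf{27} (1978), 889--918.

\bibitem[FS90]{FS90} R. Fintushel and R. Stern, \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. \textbf{61} (1990), 109--137.

\bibitem[Kaw79]{Kaw} T. Kawasaki, \emph{The Riemann--Roch theorem for complex $V$-manifolds}, Osaka J. Math. \textbf{16} (1979), 151--159.

\bibitem[NS95]{NS} B. Nasatyr and B. Steer, \emph{Orbifold Riemann surfaces and the Yang--Mills--Higgs equations}, arXiv:alg-geom/9504015.

\bibitem[Nic99]{Nic} L. I. Nicolaescu, \emph{Eta invariants of Dirac operators on circle bundles over Riemann surfaces and virtual dimensions of finite energy Seiberg--Witten moduli spaces}, Israel J. Math. \textbf{114} (1999), 61--123.

\bibitem[PSS18]{PS} D. Peralta-Salas and R. Slobodeanu, \emph{Energy minimizing Beltrami fields on Sasakian $3$-manifolds}, arXiv:1806.01164.

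\bibitem[PS15]{PoS} P. Poudel and N. Saveliev, \emph{Link homology and equivariant gauge theory}, arXiv:1502.03116.

\bibitem[RG72]{RG} H. Rademacher and E. Grosswald, \emph{Dedekind sums}, Carus Mathematical Monographs 16, Mathematical Association of America, 1972.

\bibitem[Rum24]{Rum} M. Rumin, \emph{Topological and dynamical aspects of some spectral invariants of contact manifolds with circle action}, arXiv:2409.11787.

\end{thebibliography}

\end{document}
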